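# Morse boundaries of cusped manifolds are ω-Sierpiński spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $n\ge3$, the homeomorphism type of the Morse boundary of the fundamental group of a non-compact finite-volume $n$-manifold of pinched negative curvature. It is a direct limit of $(n-2)$-dimensional Sierpiński compacta and depends only on $n$. We also consider all relatively hyperbolic groups with Bowditch boundary $S^{n-1}$ whose peripheral subgroups have empty Morse boundary. For these we compute the Čech cohomology of the Morse boundary in all degrees and with all coefficients, as well as its dimension and connectivity. This answers two questions of Fioravanti, Karrer, Sisto and Zbinden.

## 1. Introduction

Throughout, $n\ge 3$ and $\check H^*$ denotes reduced Čech cohomology. The Morse boundary $\partial_*G$ of a finitely generated group [CS, Cor] carries its usual direct limit topology.

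### Previous results

Charney, Cordes and Sisto [CCS] proved that all cusped hyperbolic 3-manifold groups have the same Morse boundary, the ω-Sierpiński curve. Zbinden [Zbi] treated other 3-manifold groups.

In higher dimensions, the best result I know is due to Fioravanti, Karrer, Sisto and Zbinden [FKSZ, Theorem 2]. Let $G$ be hyperbolic relative to a nonempty finite collection of finitely generated virtually nilpotent subgroups, with Bowditch boundary $S^{n-1}$. They prove that:

- $\check H^i(\partial_*G;R)=0$ for $1\le i\le n-3$ and every principal ideal domain $R$;
- $\check H^{n-2}(\partial_*G;F)$ is infinite-dimensional for every field $F$ of characteristic $0$.

They also deduce path-connectedness from [MS]. For cusped hyperbolic manifolds, they ask whether the cohomology vanishes above degree $n-2$ (Question 2) and whether $\check H^{n-2}(\partial_*G;\mathbb Z)\neq0$ (Question 3). They leave open the analogue for the Cashen–Mackay topology, and they remark that a full description of $\partial_*G$ seems out of reach for $n>3$.

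### New results

A *cell* in a topological $(n-1)$-sphere $Q$ is the image of a closed hemisphere under a homeomorphism $S^{n-1}\to Q$. A *packing* is a countably infinite family $\mathcal D$ of pairwise disjoint cells whose union is dense and whose diameters tend to $0$. Its Sierpiński compactum is
$$\Sigma(\mathcal D)=Q\setminus\bigcup_{D\in\mathcal D}\operatorname{int}D .$$

A *tower* is a sequence of packings $\mathcal D_1,\mathcal D_2,\dots$ such that each cell of $\mathcal D_{j+1}$ is disjoint from $\Sigma(\mathcal D_j)$, and the largest diameter of a cell of $\mathcal D_j$ tends to $0$. Theorem 3.3 shows that the space
$$\Sigma^{n-2}_\omega=\varinjlim_j\Sigma(\mathcal D_j)$$
does not depend on the tower. We call it the *ω-Sierpiński space* of dimension $n-2$.

Our standing hypothesis is the following.

> **(H)** The finitely generated group $G$ is hyperbolic relative to a nonempty finite collection $\mathcal P$ of infinite finitely generated subgroups with empty Morse boundary. The Bowditch boundary $Z$ is homeomorphic to $S^{n-1}$.

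The groups of [FKSZ, Theorem 2] satisfy (H). Indeed, their peripheral subgroups act properly and cocompactly on $\mathbb R^{n-1}$, so they are not virtually cyclic. Being virtually nilpotent, they then have empty Morse boundary [DS].

A *Riemannian model* for $(G,\mathcal P)$ is a complete simply connected Riemannian $n$-manifold of curvature $\le-1$ with a proper isometric $G$-action. We require the action to be cocompact on the complement of an invariant family of disjoint open horoballs, whose stabilisers are the conjugates of the members of $\mathcal P$.

**Theorem A.** *If $(G,\mathcal P)$ satisfies (H) and has a Riemannian model, then $\partial_*G\cong\Sigma_\omega^{n-2}$. For two such pairs with the same $n$, some homeomorphism between the Bowditch boundaries restricts to a homeomorphism between the Morse boundaries.*

This applies to the fundamental group of every complete non-compact finite-volume $n$-manifold of pinched negative curvature [Bow1]. After passing to a finite-index subgroup, it applies to every non-uniform lattice in the isometry group of a rank one symmetric space of dimension $n$.

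For instance, non-uniform lattices in $SO(16,1)$, $SU(8,1)$, $Sp(4,1)$ and $F_4^{-20}$ all have homeomorphic Morse boundaries, although lattices in different groups of this list are not quasi-isometric [Schw]. Theorem A also shows that $\partial_*G$ contains a copy of every compact nowhere dense subset of $S^{n-1}$, and in particular an embedded $S^{n-2}$ (Corollary 3.4).

**Theorem B.** *Assume (H), and let $A$ be any abelian group.*

1. *We have*
$$\check H^i(\partial_*G;A)\cong\begin{cases}\prod_{\mathbb N}\bigoplus_{\mathbb N}A& i=n-2,\\ 0& i\ne n-2.\end{cases}$$
2. *The covering dimension of $\partial_*G$ is $n-2$.*
3. *The space $\partial_*G$ is $(n-3)$-connected, and $\pi_{n-2}(\partial_*G)\neq0$.*
4. *Let $\partial_*^sG$ be the Morse boundary with the subspace topology from $Z$. Then $\check H^i(\partial^s_*G;A)=0$ for $i\neq n-2$, and $\check H^{n-2}(\partial^s_*G;A)$ contains $\prod_{\mathbb N}A$.*

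Part (1) contains [FKSZ, Theorem 2] and answers their Questions 2 and 3 affirmatively. The topology in part (4) is the Cashen–Mackay topology, by [CM, Theorem 7.6]. By part (2), two groups as in Theorem A have homeomorphic Morse boundaries if and only if their models have the same dimension.

Both theorems cover groups outside the scope of [FKSZ]. Remove a closed totally geodesic codimension two submanifold $N$ from a closed hyperbolic $n$-manifold, with $n\ge4$. By [Bel, Section 4], the fundamental group of the complement has a Riemannian model. Its peripheral subgroups are virtually $\mathbb Z\times\pi_1N_0$, for the components $N_0$ of $N$. These have empty Morse boundary and are not virtually nilpotent.

I do not know whether the conclusion of Theorem A follows from (H) alone.

### Methods and credit

The only result we use from [FKSZ] is their description of $\partial_*G$ as a direct limit of subsets of $Z$. Pushing off parabolic points one scale at a time is an idea found in [Schr, MS, CCS, FKSZ]. The main new step, Proposition 4.3, does this by homeomorphisms of the whole sphere whose infinite composition is still a homeomorphism.

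Proposition 3.2 is a relative form of theorems of Whyburn [Why] and Cannon [Can]. We prove it in all dimensions using closed relations, as in Freedman's sphere-to-sphere theorem [Fre]. The proof of Theorem B is independent of Sections 3 and 4.

## 2. Neighbourhoods of parabolic points

Assume (H). A *model* for $(G,\mathcal P)$ is defined like a Riemannian model, except that the space may be any proper geodesic hyperbolic space, with horoballs in the coarse sense of [Bow2]. The cusped space used in [FKSZ] is a model.

We use the following standard facts [Bow2].

- The boundaries of all models are equivariantly homeomorphic. We identify them with $Z$.
- The set $\Pi\subset Z$ of centres of the horoballs $H_p$ is countable and dense, and consists of finitely many orbits.
- The stabiliser of $p\in\Pi$ acts cocompactly on $Z\setminus\{p\}$.

We first make some choices that do not depend on the model. Choose orbit representatives in $\Pi$, and let $\bar p$ denote the representative of the orbit of $p$. Let $z\in Z\setminus \Pi$ be the attracting fixed point of a loxodromic element. For each $p\in\Pi$ choose $g_p\in G$ such that $g_p\bar p=p$ and $g_p^{-1}z$ lies in a compact subset of $Z\setminus\{\bar p\}$ that depends only on $\bar p$.

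A system of sets $U_p(\lambda)\subset Z$, indexed by $p\in\Pi$ and increasing in $\lambda>0$, is *standard* if it satisfies the following two conditions.

- **(S1)** For every $\lambda$ there are neighbourhoods $N_{\bar p}$ of the representatives such that $g_pN_{\bar p}\subset U_p(\lambda)$ for all $p$.
- **(S2)** For all neighbourhoods $N_{\bar p}$ of the representatives there is $\lambda$ such that $U_p(\lambda)\subset g_pN_{\bar p}$ for all $p$.

Now fix a model and a basepoint $o$ outside the horoballs. Let $\gamma_\xi$ be a geodesic ray from $o$ to $\xi\in Z$. Put
$$t_p=d(o,H_p),\qquad \tau_p(\xi)=(p|\xi)_o-t_p,$$
where $(\cdot|\cdot)_o$ is the Gromov product. Let $\Delta$ be a constant such that $d(\gamma_\xi(t),\gamma_\eta(t))\le\Delta$ whenever $t\le(\xi|\eta)_o$. We write $\approx$ for equality up to a uniformly bounded additive error.

**Lemma 2.1.**

(a) *$(\bar p\,|\,g_p^{-1}\xi)_o\approx\max\{0,\tau_p(\xi)\}$ for $p\in\Pi$ and $\xi\in Z$.*

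(b) *For each $T$, only finitely many $p$ have $t_p\le T$.*

(c) *There is $C$ such that $(p|q)_o\le\max\{t_p,t_q\}+C$ for all distinct $p,q\in\Pi$.*

*Proof.* Let $b_p$ be a horofunction that increases towards $p$, normalised so that $b_p\approx0$ on the frontier of $H_p$. Then $b_p(\gamma_p(t))\approx t-t_p$, and $b_p$ is uniformly bounded above outside $H_p$. The ray $\gamma_z$ stays within bounded distance of the orbit $Go$. Hence the functions $b_p$ are uniformly bounded above on $\gamma_z$.

By the choice of $g_p$, a geodesic line from $g_p^{-1}z$ to $\bar p$ passes uniformly close to $o$. So a line $\ell$ from $z$ to $p$ can be parametrised with $\ell(0)$ uniformly close to $g_po$. Since $b_p(g_po)\approx b_{\bar p}(o)\approx0$, we have $b_p(\ell(T))\approx T$.

For a large constant $T$, the point $\ell(T)$ is therefore far from $\gamma_z$. The triangle with sides $\ell,\gamma_z,\gamma_p$ is thin, so $\ell(T)$ is uniformly close to some $\gamma_p(t)$. Comparing values of $b_p$ gives $t\approx t_p+T$. We conclude that
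$$d(g_po,\gamma_p(t_p))\approx0 .$$

This proves (b), because the action is proper and $p$ is determined by $g_p$ and $\bar p$. It also gives
$$(\bar p\,|\,g_p^{-1}\xi)_o=(p|\xi)_{g_po}\approx(p|\xi)_{\gamma_p(t_p)}\approx\max\{0,(p|\xi)_o-t_p\}.$$
The last step is an equality in a tree, and follows in general by tree approximation. This proves (a).

For (c), choose $C$ so that the closed $\Delta$-ball about $\gamma_p(t)$ lies in $H_p$ whenever $t\ge t_p+C$. If (c) failed, then for $t=\max\{t_p,t_q\}+C$ the point $\gamma_p(t)$ would lie in both $H_p$ and $H_q$. ∎

The sets $\{\xi:(\bar p|\xi)_o\ge s\}$ form a neighbourhood basis at $\bar p$. By (a), a system $U_p(\lambda)$ is therefore standard if it satisfies:

> **(S′)** For each $\lambda$ there is $s$ with $\{\tau_p\ge s\}\subset U_p(\lambda)$ for all $p$. For each $s$ there is $\lambda$ with $U_p(\lambda)\subset\{\tau_p\ge s\}$ for all $p$.

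Now take the cusped space as model, with a visual metric $\rho$ on $Z$ comparable to $e^{-\epsilon(\cdot|\cdot)_o}$. Put
$$r_p=e^{-\epsilon t_p}\le1,\qquad B_p(\lambda)=\{\xi:\rho(p,\xi)<\lambda r_p\},\qquad X_\lambda=Z\setminus\bigcup_{p\in\Pi}B_p(\lambda).$$

**Proposition 2.2** ([FKSZ, Proposition 3.1], extending [CCS, Proposition 6.4]). *When the peripheral subgroups have empty Morse boundary, the natural map $\partial_*G\to Z$ identifies $\partial_*G$ with $\varinjlim_{\lambda\to0}X_\lambda$.*

It does not matter whether open or closed balls are removed, since the two direct systems are cofinal in each other.

The system $B_p(\lambda)$ satisfies (S′), so it is standard. By (S1) and (S2), any two standard systems give direct systems that are cofinal in each other. We obtain:

**Corollary 2.3.** *For every standard system,*
$$\partial_*G=\varinjlim_{\lambda\to0}\Big(Z\setminus\bigcup_pU_p(\lambda)\Big).$$

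## 3. Existence and uniqueness of towers

**Lemma 3.1.** *Let $W\subset S^{n-1}$ be open and dense, and let $E\subset W$ be countable. There is a packing by round balls contained in $W$ whose interiors cover $E$. The balls can be taken smaller than any prescribed size.*

*Proof.* Enlarge $E$ so that it is dense, enumerate it, and fix a small $\varepsilon>0$. At step $i$, take the first point of $E$ not yet covered. Choose a closed round ball about it, of radius less than $\varepsilon/i$, which lies in $W$, misses the earlier balls, and has boundary disjoint from $E$. The last condition excludes only countably many radii. The process never stops, because finitely many small disjoint closed balls cannot contain a dense set. ∎

Applying the lemma repeatedly, with $W=S^{n-1}\setminus\Sigma(\mathcal D_j)$, shows that every packing is the first term of a tower.

For uniqueness we use two facts about a topological sphere $Q$.

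**Shrinking** [MOR, Theorem 1.1]. Let $\mathcal D$ be a family of disjoint cells in an open set $U\subset Q$. Suppose that for each $\varepsilon>0$ only finitely many of them have diameter greater than $\varepsilon$. Let $Q/\mathcal D$ be obtained by collapsing each cell to a point. Then there is a homeomorphism $Q\to Q/\mathcal D$ that agrees with the quotient map outside $U$.

**Moving cells.** If $D,D'$ are cells in a connected open set $N\subset Q$, then some homeomorphism of $Q$ supported in $N$ takes $D$ onto $D'$.

The second fact follows from the annulus theorem: if one cell lies in the interior of another, the closed region between them is homeomorphic to $S^{n-2}\times[0,1]$. This theorem is classical in dimensions at most $3$, and is due to Quinn [Qui] in dimension $4$ and to Kirby [Kir] in higher dimensions.

To deduce the fact, move the centre of $D$ into $\operatorname{int}D'$ and shrink $D$ radially, using homeomorphisms supported in $N$. We may then assume $D\subset\operatorname{int}D'$. Choose a cell $D''\subset N$ with $D'\subset\operatorname{int}D''$. There is a homeomorphism of annuli $D''\setminus\operatorname{int}D\to D''\setminus\operatorname{int}D'$ that is the identity on $\partial D''$. Extend it over $D$ by coning, and by the identity outside $D''$.

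**Proposition 3.2.** *Let $\mathcal D,\mathcal D'$ be packings of $S^{n-1}$ whose cells all lie in an open set $U$. There is a homeomorphism of $S^{n-1}$ that is the identity outside $U$ and carries $\mathcal D$ onto $\mathcal D'$.*

*Proof.* For a finite set $F\subset\mathcal D$, let
$$\pi_F:S^{n-1}\to Q_F=S^{n-1}/(\mathcal D\setminus F)$$
be the quotient map. Let $C_F$ be the union of $S^{n-1}\setminus U$ and the cells in $F$.

By shrinking, some homeomorphism $S^{n-1}\to Q_F$ agrees with $\pi_F$ on the closed set $C_F$. Thus $Q_F$ is a sphere containing $C_F$, and the members of $F$ are cells in $Q_F$. We use primes for the same objects built from $\mathcal D'$.

A *matching* is a homeomorphism $\phi:Q_F\to Q'_{F'}$ that is the identity on $S^{n-1}\setminus U$ and carries $F$ onto $F'$. Its *graph* is the compact set
$$\Gamma(\phi)=\{(x,x')\in S^{n-1}\times S^{n-1}:\phi\pi_F(x)=\pi'_{F'}(x')\}.$$
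By shrinking, there is a matching with $F=F'=\emptyset$.

*Claim.* Let $\phi$ be a matching, let $O$ be an open neighbourhood of $\Gamma(\phi)$, and let $D\in\mathcal D\setminus F$. Then there are $D'\in\mathcal D'\setminus F'$ and a matching $\psi:Q_{F\cup\{D\}}\to Q'_{F'\cup\{D'\}}$ with $\psi=\phi$ on $C_F$ and $\Gamma(\psi)\subset O$.

The point $y=\phi\pi_F(D)$ lies outside $C'_{F'}$. By compactness, $y$ has a connected open neighbourhood $N$, disjoint from $C'_{F'}$, such that
$$(\phi\pi_F)^{-1}(N)\times(\pi'_{F'})^{-1}(N)\subset O.\tag{3.1}$$
Since $\mathcal D'$ has dense union, some $D'\in\mathcal D'\setminus F'$ has $\pi'_{F'}(D')\in N$.

Let $\kappa:Q_{F\cup\{D\}}\to Q_F$ and $\kappa':Q'_{F'\cup\{D'\}}\to Q'_{F'}$ be the maps collapsing $D$ and $D'$. Shrinking a single cell gives homeomorphisms $\alpha$ and $\alpha'$ that agree with $\kappa$ outside $(\phi\kappa)^{-1}(N)$ and with $\kappa'$ outside $(\kappa')^{-1}(N)$, respectively. Then $\phi\alpha(D)$ and $\alpha'(D')$ are cells in $N$. Let $\theta$ be a homeomorphism supported in $N$ that takes the first onto the second, and put
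$$\psi=(\alpha')^{-1}\theta\phi\alpha.$$
This is a matching, and it equals $\phi$ on $C_F$. Every point of its graph lies either in $\Gamma(\phi)$ or in the product in (3.1). This proves the claim.

Apply the claim alternately to $\mathcal D$ and to $\mathcal D'$, always to the first unmatched cell in a fixed enumeration. This gives matchings $\phi_j$ whose finite sets $F_j,F_j'$ exhaust $\mathcal D,\mathcal D'$. We now specify the neighbourhoods $O$ used along the way.

Let $\delta_j>0$ be the largest diameter of an unmatched cell at stage $j$, so $\delta_j\to0$. Every horizontal or vertical slice of $\Gamma(\phi_j)$ is nonempty and has diameter at most $\delta_j$. By compactness, $\Gamma(\phi_j)$ has a closed neighbourhood $K_j$ whose slices have diameter at most $2\delta_j$. We construct $\phi_{j+1}$ using $O=\operatorname{int}K_j$, and then choose $K_{j+1}\subset K_j$.

Every horizontal or vertical slice of $\bigcap_jK_j$ is a single point. This compact set is therefore the graph of a homeomorphism. That homeomorphism agrees with $\phi_j$ on $C_{F_j}$ for every $j$, so it has the required properties. ∎

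**Theorem 3.3.** *For any two towers $(\mathcal D_j)$ and $(\mathcal D_j')$ in $S^{n-1}$, there is a homeomorphism $H$ of $S^{n-1}$ with $H(\Sigma(\mathcal D_j))=\Sigma(\mathcal D_j')$ for all $j$. In particular, the two direct limits are homeomorphic.*

*Proof.* Proposition 3.2 gives a homeomorphism $H_1$ carrying $\mathcal D_1$ onto $\mathcal D_1'$. Suppose $H_j$ carries $\mathcal D_j$ onto $\mathcal D'_j$. Apply Proposition 3.2 to $H_j(\mathcal D_{j+1})$ and $\mathcal D'_{j+1}$, with $U=S^{n-1}\setminus\Sigma(\mathcal D'_j)$. Composing with $H_j$, we obtain $H_{j+1}$, which carries $\mathcal D_{j+1}$ onto $\mathcal D'_{j+1}$ and agrees with $H_j$ on $\Sigma(\mathcal D_j)$.

For $l\ge j$, the map $H_lH_j^{-1}$ fixes $\Sigma(\mathcal D'_j)$ pointwise. The cells of $\mathcal D'_j$ have disjoint boundaries, so this map preserves each of them. Likewise, $H_l^{-1}H_j$ preserves each cell of $\mathcal D_j$. Hence $H_j$ and $H_j^{-1}$ converge uniformly to mutually inverse homeomorphisms. The limit $H$ agrees with $H_j$ on $\Sigma(\mathcal D_j)$. ∎

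**Corollary 3.4.** *A compact space embeds in $\Sigma_\omega^{n-2}$ if and only if it is homeomorphic to a compact nowhere dense subset of $S^{n-1}$.*

*Proof.* A compact subset of the direct limit lies in some $\Sigma(\mathcal D_j)$, which is nowhere dense. Conversely, by Lemma 3.1, every compact nowhere dense set lies in $\Sigma(\mathcal D_1)$ for some tower. ∎

## 4. Proof of Theorem A

Let $M$ be a Riemannian model. In this section, $o$, $t_p$, $\tau_p$ and $\Delta$ refer to $M$. We identify $Z$ with the round unit sphere of $T_oM$.

The map $\xi\mapsto\gamma_\xi(t)$ identifies $Z$ with the metric sphere $M_t$ of radius $t$ about $o$. Let $d_t$ be the metric on $Z$ given by the intrinsic metric of $M_t$. By Hessian comparison, the principal curvatures of $M_t$ are at least $1$. Hence
$$d_t\ge e^{t-s}d_s\qquad(t\ge s>0).\tag{4.1}$$

Upper bounds hold near the orbit of $o$:

> For each $R$ there is $\beta(R)\ge1$ with the following property. If $t\ge1$, then at points of $M_t$ within distance $R$ of $Go$, the principal curvatures of $M_t$ are at most $\beta(R)$, and its sectional curvatures have absolute value at most $\beta(R)^2$.

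To see this, note that by cocompactness the curvature of $M$ on the $(R+1)$-neighbourhood of $Go$ is at least $-b^2$ for some $b\geq 1$. The unit sphere about $\gamma_\xi(t-1)$ touches $M_t$ from the inside at $\gamma_\xi(t)$. Its principal curvatures there are at most $b\coth b$, so the same is true for $M_t$. By the Gauss equation, we may take $\beta(R)=b\coth b$.

For integers $k\ge1$, write $|\xi-\eta|_k=d_{3k}(\xi,\eta)$. Since $e^3>20$, inequality (4.1) gives
$$|\xi-\eta|_k\le\tfrac1{20}|\xi-\eta|_{k+1}.\tag{4.2}$$
Partition $\Pi$ into the sets $\Pi_k=\{p:1\le 3k-t_p<4\}$, $k\ge1$. For $p\in\Pi_k$, put
$$x_p=\gamma_p(3k),\qquad \Omega_p(a)=\{\xi:|\xi-p|_k<a\}.$$
Finally, put
$$V_a=Z\setminus\bigcup_{p\in\Pi}\Omega_p(a).$$

The open unit ball of $M$ about $x_p$ lies in $H_p$. Therefore
$$|p-q|_k\ge2\qquad\text{for distinct }p,q\in\Pi_k,\tag{4.3}$$
and in particular $\Pi_k$ is finite. Also, $x_p$ is within distance $4$ of the complement of the horoballs. So all the points $x_p$ lie within some distance $R_0$ of $Go$.

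**Lemma 4.1.** *The system $\Omega_p(a)$ is standard. Hence $\partial_*G=\varinjlim_{a\to0}V_a$.*

*Proof.* We check (S′). Let $p\in\Pi_k$ and $T=3k$.

Suppose $\tau_p(\xi)\ge s+4$, where $s>\Delta$. Then $\gamma_p(T+s)$ and $\gamma_\xi(T+s)$ are joined by a segment of length at most $\Delta$. This segment stays at distance at least $T+s-\Delta$ from $o$. Projecting it radially to $M_T$ gives $d_T(p,\xi)\le\Delta e^{\Delta-s}$. This proves the first half of (S′).

For the second half, let $s\ge0$ and $\beta'=\beta(R_0+s+1)$, and suppose $d_T(p,\xi)<e^{-\beta's}$. Take a path in $Z$ from $p$ to $\xi$ whose length $L(t)$ in $M_t$ satisfies $L(T)<e^{-\beta's}$. As long as $T\le t\le T+s$ and $L(t)\le1$, this path in $M_t$ lies within $R_0+s+1$ of $Go$, so $L'(t)\le\beta'L(t)$. It follows that $L(T+s)<1$.

Gromov products do not decrease along rays from $o$. Hence $(p|\xi)_o\ge T+s-\frac12$, and so $\tau_p(\xi)\ge s$. The last assertion of the lemma is Corollary 2.3. ∎

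**Lemma 4.2.** *There is $r_0\in(0,\frac12]$ such that, for all $k$ and all $p\in\Pi_k$, the exponential map of $M_{3k}$ at $x_p$ is a diffeomorphism from the Euclidean $r_0$-ball onto $\Omega_p(r_0)$. Both this map and its inverse multiply lengths by at most $2$.*

*Proof.* Let $\beta=\beta(R_0+1)$. We show that the injectivity radius of $M_{3k}$ at $x_p$ is at least $1/\beta$.

Suppose not. The curvature bound excludes conjugate points within distance $1/\beta$ of $x_p$. By Klingenberg's lemma, there is then a unit-speed geodesic loop $\sigma$ of $M_{3k}$, based at $x_p$, of length less than $2/\beta$. Its acceleration in $M$ has norm at most $\beta$. Since $M$ is simply connected and nonpositively curved, the function $u(s)=\frac12d(x_p,\sigma(s))^2$ satisfies
$$u''(s)\ge1-\beta\, d(x_p,\sigma(s))>0 .$$
This is impossible, because $u$ has an interior maximum.

Take $r_0=1/(2\beta)$. By Rauch comparison, the singular values of the differential of the exponential map on the $r_0$-ball lie in $[2\sin\frac12,\,2\sinh\frac12]\subset[\frac12,2]$. ∎

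The next proposition is the main step.

**Proposition 4.3.** *Let $0<a<r_0/2$. There is a packing $\mathcal D$ of $Z$ whose cells are disjoint from $V_{2a}$ and have $|\cdot|_1$-diameter at most $5a$, and which satisfies $\Sigma(\mathcal D)\subset V_{a/2}$.*

*Proof.* **Step 1: radial maps.** For $0\le\eta<1$ and $0\le r\le2a$, put
$$\psi_\eta(r)=\max\{\eta r,\;2r-2a\}.$$
This function is $2$-Lipschitz, fixes $0$ and $2a$, and satisfies $r-a\le\psi_\eta(r)\le r$.

Define $c_{k,\eta}:Z\to Z$ as follows. On each ball $\Omega_p(2a)$ with $p\in\Pi_k$, it is the map $v\mapsto\psi_\eta(|v|)\,v/|v|$ in the coordinates of Lemma 4.2, with $0\mapsto 0$. Elsewhere it is the identity. These balls have disjoint closures, by (4.3).

The Euclidean radial map is $2$-Lipschitz, so $c_{k,\eta}$ multiplies lengths in $M_{3k}$ by at most $8$. Thus
$$|c_{k,\eta}(x)-c_{k,\eta}(y)|_k\le8|x-y|_k,\qquad |c_{k,\eta}(x)-x|_k\le a.\tag{4.4}$$
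For $\eta>0$, the map $c_{k,\eta}$ is a homeomorphism. The map $c_k:=c_{k,0}$ collapses $\Omega_p(a)$ to $p$, for each $p\in\Pi_k$. All these maps fix $V_{2a}$ pointwise and send the dense open set $W=Z\setminus V_{2a}$ into itself.

**Step 2: a round packing.** The set
$$E=\bigcup_{k\ge1}c_1c_2\cdots c_{k-1}(\Pi_k)$$
is countable and lies in $W$. By Lemma 3.1, there is a packing $\mathcal R$ by round balls in $W$, of $|\cdot|_1$-diameter at most $a$, whose interiors cover $E$. Put
$$Y_1=\Sigma(\mathcal R),\qquad Y_{k+1}=c_k^{-1}(Y_k).$$
Each $Y_k$ is compact. It is disjoint from $\Pi_k$, because $Y_1$ is disjoint from $E$. Consequently
$$Y_{k+1}\cap\Omega_p(a)=\emptyset\qquad(p\in\Pi_k).\tag{4.5}$$

**Step 3: replacing the collapses by homeomorphisms.** Choose $\eta_k\in(0,1)$ so small that $\Omega_p(2a\eta_k)$ misses $Y_k$ for all $p\in\Pi_k$. Let $h_k=c_{k,\eta_k}$.

If $h_k(x)\ne c_k(x)$, then the formula for $\psi_\eta$ shows that both points lie in $\Omega_p(2a\eta_k)$ for some $p\in\Pi_k$. In that case neither point lies in $Y_k$. Hence
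$$h_k^{-1}(Y_k)=c_k^{-1}(Y_k)=Y_{k+1}.\tag{4.6}$$

**Step 4: the infinite composition.** By (4.2) and (4.4), $h_k$ is $\frac25$-Lipschitz as a map from $(Z,|\cdot|_{k+1})$ to $(Z,|\cdot|_k)$. So, for $l\ge k$,
$$|h_k\cdots h_lh_{l+1}(x)-h_k\cdots h_l(x)|_k\le\left(\tfrac25\right)^{l+1-k}a .$$
Thus $h_k\cdots h_l$ converges uniformly, as $l\to\infty$, to a continuous map $f_k:Z\to Z$. This map is surjective, being a uniform limit of surjections of a compact space. Clearly $f_k=h_kf_{k+1}$. Adding up the displacements of the factors, using (4.2) and (4.4), gives
$$|f_k(x)-x|_k\le a\sum_{j\ge0}20^{-j}<2a.\tag{4.7}$$

We claim that $f_1$ is injective. Suppose $f_1(x)=f_1(y)$. Since each $h_j$ is injective, $f_k(x)=f_k(y)$ for every $k$. Then (4.7) gives $|x-y|_k<4a$. By (4.2), $|x-y|_1<4a\cdot20^{1-k}$ for every $k$, so $x=y$.

Hence $f_1$ is a homeomorphism of $Z$. It fixes $V_{2a}$ pointwise.

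**Step 5: the packing.** Let $\mathcal D=f_1^{-1}(\mathcal R)$. This is a packing whose cells miss $V_{2a}$. By (4.7), they have $|\cdot|_1$-diameter at most $5a$.

Let $x\in\Sigma(\mathcal D)$ and $p\in\Pi_k$. Then $h_1\cdots h_kf_{k+1}(x)=f_1(x)\in Y_1$, so (4.6) gives $f_{k+1}(x)\in Y_{k+1}$. By (4.5), (4.7) and (4.2),
$$|x-p|_k\ \ge\ |f_{k+1}(x)-p|_k-|f_{k+1}(x)-x|_k\ \ge\ a-\tfrac{2a}{20}\ >\ \tfrac a2 .$$
Hence $x\in V_{a/2}$. ∎

*Proof of Theorem A.* Apply Proposition 4.3 with $a_j=4^{-j}r_0$, $j\geq1$, to obtain packings $\mathcal D_j$. Then
$$V_{2a_j}\subset\Sigma(\mathcal D_j)\subset V_{a_j/2}=V_{2a_{j+1}}.$$
The cells of $\mathcal D_{j+1}$ miss the last of these sets, so $(\mathcal D_j)$ is a tower. By Lemma 4.1 and the displayed inclusions, $\partial_*G=\varinjlim\Sigma(\mathcal D_j)$. Both assertions now follow from Theorem 3.3. ∎

## 5. Proof of Theorem B

We now assume only (H). We use the visual metric $\rho$ and the sets $B_p(\lambda)$ and $X_\lambda$ of Section 2.

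### 5.1. Clusters of balls

By Lemma 2.1(b), only finitely many $r_p$ exceed any given positive number. By Lemma 2.1(c), there is $c>0$ such that
$$\rho(p,q)\ge c\min\{r_p,r_q\}\qquad(p\ne q).\tag{5.1}$$
Fix $\lambda_0>0$ with $12\lambda_0\le c$ and $4\lambda_0<\operatorname{diam}Z$.

**Lemma 5.1.** *Let $\lambda\le\lambda_0$. Let $F\subset\Pi$ be a nonempty set such that the balls $B_q(\lambda)$, $q\in F$, have connected intersection graph. If $p\in F$ maximises $r_p$, then all these balls lie in $B_p(2\lambda)$.*

*Proof.* Every vertex is joined to $p$ by a finite path, so we may assume that $F$ is finite. We use induction on $|F|$.

Consider a component of the graph with the vertex $p$ removed, and let $U$ be the union of its balls. By induction, $U\subset B_q(2\lambda)$ for some $q\neq p$ with $r_q\le r_p$. Since $U$ meets $B_p(\lambda)$,
$$c\,r_q\le\rho(p,q)<3\lambda r_p\le c\,r_p/4.$$
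So $\operatorname{diam}U\le4\lambda r_q\le\lambda r_p$, and therefore $U\subset B_p(2\lambda)$. ∎

**Lemma 5.2.** *For every $\lambda>0$ there are $\mu=\mu(\lambda)\in(0,\lambda)$ and cells $D_p$ such that $B_p(\mu)\subset\operatorname{int}D_p$ and $D_p\subset B_p(\lambda)$ for all $p\in\Pi$.*

*Proof.* By (S1), each representative $\bar p$ lies in the interior of a cell $N_{\bar p}$ such that $g_pN_{\bar p}\subset B_p(\lambda)$ for all $p$. Put $D_p=g_pN_{\bar p}$, and apply (S2) to the interiors of the cells $N_{\bar p}$. ∎

Put $\lambda_{j+1}=\mu(\lambda_j)/2$ and $W_j=\bigcup_pB_p(\lambda_j)$. Then $\lambda_j\to0$ and $\partial_*G=\varinjlim(Z\setminus W_j)$.

The balls $B_q(\lambda_j)$ that meet a given component of $W_j$ have connected intersection graph. By Lemma 5.1, that component lies in some $B_p(2\lambda_j)$. In particular, it has diameter at most $4\lambda_j$, so $W_j\neq Z$. By Lemma 5.2 and the density of $\Pi$, the sequence $O_j=W_j$ has the following property.

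> **(∗)** The $O_j$ are nonempty proper open subsets of $Z$. Each component of $O_{j+1}$ lies in a cell contained in $O_j$, and each component of $O_j$ meets $O_{j+1}$.

### 5.2. Cohomology and dimension

**Lemma 5.3.** *Suppose $(O_j)$ satisfies (∗). Let $Y_j=Z\setminus O_j$ and $Y=\varinjlim Y_j$. Then $Y$ is paracompact and Hausdorff, and $\check H^i(Y;A)=0$ for $i\neq n-2$. Restriction and Alexander duality give an isomorphism*
$$\check H^{n-2}(Y;A)\cong\varprojlim\tilde H_0(O_j;A).$$

*Proof.* Alexander duality gives isomorphisms $\check H^i(Y_j;A)\cong\tilde H_{n-2-i}(O_j;A)$ that are compatible with inclusions. There are three cases.

- For $i>n-2$, the groups are zero.
- For $i<n-2$, the bonding maps are zero, because each component of $O_{j+1}$ is null-homotopic in $O_j$.
- For $i=n-2$, the bonding maps are surjective.

So $\varprojlim^1\check H^i(Y_j;A)=0$ in every degree. It remains to show that $\check H^i(Y;A)\to\varprojlim\check H^i(Y_j;A)$ is an isomorphism. For $i=0$ this follows from the description by locally constant functions. Let $i\ge1$.

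The direct limit of an increasing sequence of compact Hausdorff spaces is a normal Hausdorff Lindelöf $k$-space, and hence is paracompact. On paracompact Hausdorff $k$-spaces, $\check H^i(-;A)$ is naturally isomorphic to the set of homotopy classes of maps into a CW complex $K=K(A,i)$ [Hub].

Let $\operatorname{Map}(T,K)$ be the simplicial set whose $m$-simplices are the continuous maps $T\times\Delta^m\to K$. Since the simplex $\Delta^m$ is compact, $\operatorname{Map}(Y,K)=\varprojlim\operatorname{Map}(Y_j,K)$. The restriction maps in this system are Kan fibrations. This follows from Borsuk's homotopy extension theorem, because a map from a compact metric space into $K$ has image in a finite subcomplex, which is an ANR.

Milnor's exact sequence for a tower of fibrations [BK, IX.3.1] reads
$$*\to{\varprojlim}^1\pi_1\operatorname{Map}(Y_j,K)\to\check H^i(Y;A)\to\varprojlim\check H^i(Y_j;A)\to*,$$
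with constant maps as basepoints. The group $\pi_1\operatorname{Map}(Y_j,K)$ is the unreduced Čech cohomology of $Y_j$ in degree $i-1$. The first term therefore vanishes, which proves the lemma. ∎

*Proof of B(1).* By Lemma 5.3, we only need to compute $\varprojlim\tilde H_0(W_j;A)$.

We claim that each component $C$ of $W_j$ contains infinitely many components of $W_{j+1}$. By (∗), the closure of each such component lies in $C$. Their union is dense in $C$, since it contains $\Pi\cap C$. If there were only finitely many, $C$ would be both compact and open. This is impossible, because $Z$ is connected and $C\ne Z$.

Thus $\tilde H_0(W_{j+1};\mathbb Z)\to\tilde H_0(W_j;\mathbb Z)$ is a surjection of countable free abelian groups whose kernel has infinite rank. Choose splittings of these surjections and tensor with $A$. The inverse limit is then the product of the first term and all the kernels, which is isomorphic to $\prod_{\mathbb N}\bigoplus_{\mathbb N}A$. ∎

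*Proof of B(2).* Each $Z\setminus W_j$ is compact with empty interior in $S^{n-1}$, so it has dimension at most $n-2$. The countable closed sum theorem for normal spaces gives $\dim\partial_*G\le n-2$. See [Eng] for both facts. Equality holds because $\partial_*G$ is paracompact and $\check H^{n-2}(\partial_*G;\mathbb Z)\neq0$. ∎

*Proof of B(4).* We have $\partial_*^sG=Z\setminus L$, where $L=\bigcap_jW_j\supset\Pi$. The Čech cohomology of any subset of a metrisable space is the direct limit of the cohomology of its open neighbourhoods [Spa]. So
$$\check H^i(\partial_*^sG;A)=\varinjlim_K\check H^i(Z\setminus K;A),$$
where $K$ ranges over the nonempty compact subsets of $L$.

Given such a $K$, let $O_j$ be the union of the finitely many components of $W_j$ that meet $K$. This sequence satisfies (∗). Moreover, $\overline{O_{j+1}}\subset O_j$ and $\bigcap_jO_j=K$. So $\varinjlim(Z\setminus O_j)$ is $Z\setminus K$ with its usual topology. Lemma 5.3 now gives the vanishing for $i\ne n-2$.

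In degree $n-2$, Lemma 5.3 identifies the map $\check H^{n-2}(Z\setminus K;A)\to\check H^{n-2}(\partial_*G;A)$ with
$$\varprojlim\tilde H_0(O_j;A)\to\varprojlim\tilde H_0(W_j;A).$$
This map is injective, because $O_j$ is a union of components of $W_j$. It factors through $\check H^{n-2}(\partial^s_*G;A)$.

Take $K$ to be a sequence of distinct parabolic points converging to a parabolic point, together with its limit. The number of components of $O_j$ is then finite and tends to infinity. Splitting the bonding maps as before gives $\varprojlim\tilde H_0(O_j;A)\cong\prod_{\mathbb N}A$. ∎

### 5.3. Connectivity

**Lemma 5.4.** *Let $T$ be a compact metric space with $\dim T\le n-2$, and let $\Phi_0:T\to Z$ be continuous. Let $\lambda\le\lambda_0$ and $\mu=\mu(\lambda)$. There is a continuous map $\Phi:T\to X_{\mu/2}$ that is uniformly $4\lambda$-close to $\Phi_0$ and agrees with $\Phi_0$ on $\Phi_0^{-1}(X_\lambda)$.*

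*Proof.* Enumerate $\Pi=\{p_1,p_2,\dots\}$ so that $r_{p_j}$ is non-increasing. Let $D_p$ be the cells of Lemma 5.2. We define maps $\Phi_j:T\to Z$ inductively.

In a compact metric space of dimension at most $n-2$, every map from a closed subset to $S^{n-2}$ extends over the whole space [Eng]. So the restriction of $\Phi_{j-1}$ to $\Phi_{j-1}^{-1}(\partial D_{p_j})$ extends to a map $\Phi_{j-1}^{-1}(D_{p_j})\to\partial D_{p_j}$. Let $\Phi_j$ equal this extension on its domain, and $\Phi_{j-1}$ elsewhere.

Then $\Phi_j$ is continuous and its image misses $B_{p_j}(\mu)$. For each $x$, either $\Phi_j(x)=\Phi_{j-1}(x)$ or both points lie in $B_{p_j}(\lambda)$. In particular, the image of a point of $\Phi_0^{-1}(X_\lambda)$ never moves.

Suppose $l>j\ge0$ and $\Phi_l(x)\neq\Phi_j(x)$. Consider the balls $B_{p_i}(\lambda)$ for those steps $j<i\le l$ at which the image of $x$ moves. Consecutive ones intersect. By Lemma 5.1, both $\Phi_j(x)$ and $\Phi_l(x)$ lie in $B_q(2\lambda)$ for some $q=p_i$ with $i>j$. Hence
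$$\rho(\Phi_j(x),\Phi_l(x))\le4\lambda r_{p_{j+1}}.$$
So the maps $\Phi_j$ converge uniformly to a map $\Phi$ that is $4\lambda$-close to $\Phi_0$.

In the same situation, if $j\ge1$, then (5.1) gives $2\lambda r_q\le\rho(p_j,q)/6$. Therefore
$$\rho(p_j,\Phi_l(x))\ \ge\ \tfrac56\,\rho(p_j,q)\ \ge\ \tfrac57\,\rho(p_j,\Phi_j(x))\ \ge\ \tfrac57\,\mu r_{p_j}.$$
The resulting lower bound also holds when $\Phi_l(x)=\Phi_j(x)$. Letting $l\to\infty$ shows that $\Phi(T)\subset X_{\mu/2}$. ∎

*Proof of B(3).* Let $0\le i\le n-3$. A map $S^i\to\partial_*G$ has compact image, so it is a map into some $X_\lambda$ with $\lambda\le\lambda_0$. Extend it to a map of the $(i+1)$-ball into $Z\cong S^{n-1}$, and apply Lemma 5.4. This gives an extension with values in $X_{\mu/2}\subset\partial_*G$. So $\partial_*G$ is $(n-3)$-connected.

Now choose distinct $p,q\in\Pi$. Let $T\cong S^{n-2}$ be the boundary of a cell that contains $p$ in its interior and misses $q$. The inclusion $\Phi_0:T\to Z\setminus\{p,q\}$ is not null-homotopic. For small $\lambda$, the map $\Phi$ of Lemma 5.4 is homotopic to $\Phi_0$ in $Z\setminus\{p,q\}$. Since the natural map $\partial_*G\to Z\setminus\{p,q\}$ is continuous, $\Phi$ is not null-homotopic in $\partial_*G$. ∎
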